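\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bd}{\bar\partial}

\title{Expansions of refined stable Grothendieck polynomials for all permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Pflueger expanded the stable Grothendieck polynomial of a skew shape into skew Schur functions. We extend their formula from skew shapes, that is, from $321$-avoiding permutations, to all permutations. The extension is a family of expansions into Stanley symmetric functions. One member specializes to the Chan--Pflueger formula, and another is free of cancellation. We also extend the row and column parameters of refined canonical Grothendieck polynomials to all permutations, carry them through the expansion, and prove that the resulting functions are Schur positive.
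\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $w$ be a permutation, $G_w$ its stable Grothendieck polynomial \cite{FK}, and $F_w$ its Stanley symmetric function. If $w$ avoids $321$, these are the functions $G_\sigma$ and $s_\sigma$ of a skew shape $\sigma$ \cite{BJS,Bu}. For that case Chan and Pflueger \cite[Theorem 1.1]{CP} wrote $G_\sigma$ as a signed sum of skew Schur functions of larger shapes. Each coefficient is a product of two counts of tableaux, one for the boxes added below $\sigma$ and one for the boxes added above it.

We prove that a formula of this kind holds for every permutation. The tableaux become sequences of strips in Bruhat order; they are defined in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:main}
Let $w,u\in S_n$, and suppose that $v=wu$ has length $\ell(w)+\ell(u)$. Then
\[
G_w=\sum_{v',u'}(-1)^{\ell(v')-\ell(v)}\,O(v,v')\,I(u,u')\,F_{v'u'^{-1}},
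\]
summed over permutations $v',u'$ with $\ell(v'u'^{-1})=\ell(v')-\ell(u')$, where
\begin{enumerate}
\item $O(v,v')$ is the number of outer tableaux of type $v$ and shape $v'$, and
\item $I(u,u')$ is the number of inner tableaux of type $u$ and shape $u'$.
\end{enumerate}
\end{thm}

When $u$ and $v$ are Grassmannian with the same descent, this is the Chan--Pflueger formula, term by term (Proposition~\ref{prop:CP}). That formula has terms of both signs in a single degree. The choice $u=\id$ is available for every $w$, and there the sign depends only on the degree.

Theorem~\ref{thm:main} is a specialization of Theorem~\ref{thm:refined}, which expands a new symmetric function $G_w(x;\alpha,\beta)$. This function has two parameters $\alpha_a,\beta_a$ for each wire $a$ of a wiring diagram of $w$. For skew shapes it is the refined canonical stable Grothendieck polynomial of Hwang, Jang, Kim, Song and Song \cite{H1,H2}. Setting $\alpha=0$ then gives the row-refined polynomial of \cite{CP}. With both families of parameters present, our second result shows that all signs can still be removed.

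\begin{thm}\label{thm:positive}
For every permutation $w$, the Schur coefficients of $G_w(x;\alpha,\beta)$ are polynomials in $\alpha,\beta$ with nonnegative integer coefficients.
\end{thm}

Theorem~\ref{thm:operator} computes these coefficients without subtraction in a basis of Schubert polynomials. We do not obtain a tableau rule for them when both families are present; Remark~\ref{rem:open} says what remains open.

Earlier work goes in two directions. The first keeps the skew shape and adds parameters. Lenart \cite{L2} had treated straight shapes before \cite{CP}. In \cite{H1} the Chan--Pflueger formula is generalized to two families of parameters, which refine those of Yeliussizov \cite{Ye}; see also \cite{IMS}, and \cite{AY} for a further generalization indexed by skew signatures. For Schur positivity in that setting see \cite{H1,H2,HS}.

The second direction allows all permutations but has no refinement. Fomin and Greene \cite{FG} expanded $G_w$ into Schur functions, and Lenart \cite{L1} expanded Grothendieck polynomials into Schubert polynomials. Weigandt \cite{We} gave a back stable version, which yields the unrefined case $u=\id$ of Theorem~\ref{thm:main} with different combinatorial objects. She also suggested comparing it with \cite{CP}. Theorem~\ref{thm:main} places the two formulas in one family, and Theorem~\ref{thm:refined} has the generality of both directions at once.

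Our proofs add one wire at a time. Recursions of this type appear in \cite{Mag,LRS}, and the device of inverting and reversing the variables in such a recursion appears in \cite{SS}.

\medskip

{\bf Motivation from exclusion processes.}
The rows and columns of a skew shape are wires of its permutation, which suggests attaching parameters to wires in general. The right way to do so comes from Cantini's integrable multispecies exclusion process \cite{Ca}, in which the exchange rate of two particles is a sum of one parameter from each. The solution of the Yang--Baxter equation and the divided difference operators in Lemma~\ref{lem:exchange} are, up to normalization, his.

\section{Preliminaries}\label{sec:prelim}

Let $S_\ZZ$ be the group of finitely supported permutations of $\ZZ$, written in one-line notation. The subgroups $S_\infty$ and $S_{\le q}$ fix all $i\le0$ and all $i>q$ respectively, and $S_n=S_\infty\cap S_{\le n}$. Right multiplication by $t_{ij}$ exchanges the entries in positions $i$ and $j$, and $s_i=t_{i,i+1}$. A product is \emph{reduced} if lengths add. We write $1^m\times y$ for the permutation $i\mapsto y(i-m)+m$.

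\begin{definition}
Start from the identity permutation, whose entries we call \emph{wires}, and read a word of integers from left to right. The letter $i$ \emph{meets} the two wires $a<b$ that currently occupy positions $i$ and $i+1$. If they stand in the order $ab$, it exchanges them. Otherwise it does nothing and is called \emph{redundant}. The word is a \emph{Hecke word} for the final permutation.

A \emph{factorization} of $w$ is a sequence $(D_1,D_2,\dots)$ of strictly decreasing words, almost all empty, whose concatenation is a Hecke word for $w$. It is \emph{flagged} if all letters of $D_k$ are at least $k$, for each $k$.
\end{definition}

\begin{definition}\label{def:G}
A letter of $D_k$ that meets the wires $a<b$ has weight $x_k/(1-\alpha_ax_k)$, multiplied by $\alpha_a+\beta_b$ if it is redundant. The weight of a factorization is the product of the weights of its letters. Let $G_w(x;\alpha,\beta)$ be the sum of the weights of all factorizations of $w$. For $w\in S_\infty$, let $\fG_w$ be the sum over the flagged ones.
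\end{definition}

We regard these as power series in $\alpha,\beta$. Setting $\alpha=0$ and all $\beta_b=-1$ gives $G_w$ and the Grothendieck polynomial \cite{FK}. Setting $\alpha=\beta=0$ gives $F_w$ and the Schubert polynomial $\fS_w$ \cite{BJS}.

Wires keep their parameters whenever they are renumbered. For $w\in S_n$, the first $m$ wires of $1^m\times w$ are given parameters $0$. Every letter of a Hecke word for $1^m\times w$ exceeds $m$, so
\begin{equation}\label{eq:stable}
\fG_{1^m\times w}(x_1,\dots,x_m,0,0,\dots)=G_w(x_1,\dots,x_m;\alpha,\beta).
\end{equation}
Let $\partial_i=(x_i-x_{i+1})^{-1}(1-s_i)$. The following lemma is proved at the end of Section~\ref{sec:insertion}.

\begin{lemma}\label{lem:exchange}
If $v\in S_n$ has $b=v(i)>v(i+1)=a$, then
\[
\fG_{vs_i}=\partial_i\big((1-\alpha_ax_i)(1+\beta_bx_{i+1})\fG_v\big).
\]
\end{lemma}

In particular $\fG_y$ is symmetric in $x_i,x_{i+1}$ whenever $y(i)<y(i+1)$. By \eqref{eq:stable}, $G_w(x;\alpha,\beta)$ is a symmetric function.

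Next we recover skew shapes. For a partition $\lambda$ in the $k\times(n-k)$ rectangle, let $w_\lambda\in S_n$ be the Grassmannian permutation
\[
w_\lambda(k+1-r)=\lambda_r+k+1-r,\qquad w_\lambda(k+c)=k+c-\lambda'_c .
\]
Call these values the wires of row $r$ and of column $c$. Write $\beta_{(r)}$ and $\alpha_{(c)}$ for their respective parameters. For $\mu\subseteq\lambda$ put $w_{\lambda/\mu}=w_\lambda w_\mu^{-1}$. The reduced products equal to $w_\lambda$ are exactly the products $w_{\lambda/\kappa}\,w_\kappa$ with $\kappa\subseteq\lambda$.

\begin{prop}\label{prop:skew}
Summing over semistandard set-valued tableaux $T$ of shape $\lambda/\mu$, we have
\[
G_{w_{\lambda/\mu}}(x;\alpha,\beta)=\sum_T\prod_{(r,c)\in\lambda/\mu}(\alpha_{(c)}+\beta_{(r)})^{|T(r,c)|-1}\prod_{i\in T(r,c)}\frac{x_i}{1-\alpha_{(c)}x_i}.
\]
\end{prop}

\begin{proof}
A Hecke word for $w_{\lambda/\mu}$ passes only through permutations $w_{\lambda/\kappa}$ with $\mu\subseteq\kappa\subseteq\lambda$. In $w_{\lambda/\kappa}$, the wire of row $r$ has position $\kappa_r+k+1-r$, and the wire of column $c$ has position $k+c-\kappa'_c$. The former wire is the larger exactly when $(r,c)\in\lambda$. Two row wires are never inverted, and neither are two column wires.

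So each letter either removes a corner $(r,c)$ from $\kappa$, or is redundant at a box $(r,c)\in\lambda$ that is addable to $\kappa$. In both cases the letter is $k+c-r$, and it meets the wires of row $r$ and column $c$. Put $i$ in this box if the letter belongs to $D_i$.

Every box of $\lambda/\mu$ must be used. The only other constraint is that all uses of a box precede all uses of its left and upper neighbors. Since each $D_i$ is decreasing, we obtain exactly the set-valued fillings that decrease weakly along rows and strictly down columns. Restrict to $x_1,\dots,x_N$ and reverse these variables, as symmetry allows.
\end{proof}

This is the tableau formula for $G_{\lambda/\mu}(x;\alpha,-\beta)$ in \cite{H2}, with the marks and repetitions of each value summed out. For $\alpha=0$ and $\beta_{(r)}=-\mathbf w_r$ it is the polynomial $RG_{\lambda/\mu}(x;\mathbf w)$ of \cite{CP}.

We use the following standard facts \cite{Mac,Man}.
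\begin{enumerate}
\item[(S1)] The $\fS_y$ with $y\in S_\infty$ are a basis of $\ZZ[x_1,x_2,\dots]$. Those with no descent after $n$ span $\ZZ[x_1,\dots,x_n]$. Those with $y\in S_n$ span the same space as the divisors of $x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$.
\item[(S2)] $\partial_i\fS_y$ is $\fS_{ys_i}$ if $y(i)>y(i+1)$, and is $0$ otherwise.
\item[(S3)] A product of Schubert polynomials is a nonnegative integer combination of Schubert polynomials. Monomials with weakly decreasing exponents are Schubert polynomials. The symmetric Schubert polynomials in $\ZZ[x_1,\dots,x_n]$ are exactly the Schur polynomials.
\end{enumerate}
By (S2), the coefficient of $\fS_y$ in $g$ is $c_y(g)=(\partial_yg)(0)$, where $\partial_y$ is the product of the $\partial_i$ along a reduced word for $y$. Hence
\begin{equation}\label{eq:sym}
c_y(fg)=f(0)\,c_y(g)\qquad\text{if $y\in S_n$ and $f$ is symmetric in $x_1,\dots,x_n$.}
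\end{equation}

\begin{definition}
Let $y,y'\in S_\ZZ$. Suppose $y'=yt_{i_1j_1}\cdots t_{i_dj_d}$, where $i_s\le k<j_s$ for all $s$ and each transposition raises the length by one. We call $y'/y$ a \emph{vertical $k$-strip} of size $d$ if there is such an expression with distinct $i_s$. We call it a \emph{horizontal $k$-strip} if there is one with distinct $j_s$.
\end{definition}

Only finitely many $k$-strips of a given size can be added to $y$. Put $E_k(t)=\prod_{i=1}^k(1+tx_i)$ and $H_k(t)=E_k(-t)^{-1}$. Sottile's Pieri rule \cite[Theorem 1]{So} states that
\begin{equation}\label{eq:pieri}
E_k(t)\fS_y=\sum_{y'/y\text{ vertical}}t^{\ell(y')-\ell(y)}\fS_{y'},\qquad
H_k(t)\fS_y=\sum_{y'/y\text{ horizontal}}t^{\ell(y')-\ell(y)}\fS_{y'},
\end{equation}
where the sums are over $k$-strips with $y'\in S_\infty$.

For $y\in S_{\le q-1}$ and $p\le q$, let $\iota_{q,p}(y)=ys_{q-1}\cdots s_p$. This \emph{inserts} the wire $q$ in position $p$. For $v\in S_n$, let $p_q(v)$ be the position of $q$ after all larger wires are deleted from $v$. Inserting $q=1,\dots,n$ in the positions $p_q(v)$ builds $v$ from the identity.

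\begin{definition}
Let $v\in S_n$. Consider a sequence $\id=y_0,y_1,\dots,y_n$ with $y_q\in S_{\le q}$, and write $p=p_q(v)$.
\begin{enumerate}
\item It is an \emph{outer tableau} of type $v$ if $y_q/\iota_{q,p}(y_{q-1})$ is a vertical $p$-strip for every $q$.
\item It is an \emph{inner tableau} of type $v$ if $\iota_{q,p}(y_{q-1})/y_q$ is a horizontal $p$-strip for every $q$.
\end{enumerate}
Its \emph{shape} is $y_n$, and $d_q$ denotes the size of its $q$th strip.
\end{definition}

\section{Wire insertion and the refined expansion}\label{sec:insertion}

Throughout this section $w,u\in S_n$, and the product $v=wu$ is reduced.

We work with formal sums of elements of $S_\ZZ$. Let $\sE_k(t)$ and $\sH_k(t)$ be the linear operators that add a vertical, respectively horizontal, $k$-strip in all possible ways, with weight $t^{\text{size}}$. Let $\sE_k^\perp(t)$ and $\sH_k^\perp(t)$ remove one in the same manner. Let $\sE_k^{\le q}(t)$ be $\sE_k(t)$ with the terms outside $S_{\le q}$ discarded.

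\begin{definition}\label{def:coeff}
Put $\bfa_0=\bfb_0=\id$, and for $q=1,\dots,n$ put
\begin{align*}
\bfa_q&=\sE^{\le q}_{p-1}(-\alpha_q)\,\sE^{\le q}_{p}(\beta_q)\,\iota_{q,p}\,\bfa_{q-1}, & p&=p_q(v),\\
\bfb_q&=\sH^\perp_{p-1}(\alpha_{w(q)})\,\sH^\perp_{p}(-\beta_{w(q)})\,\iota_{q,p}\,\bfb_{q-1}, & p&=p_q(u).
\end{align*}
Define polynomials $a_y,b_y\in\ZZ[\alpha,\beta]$ by
\[
\sum_y a_y\,y=\prod_{k=1}^n\sH_{k-1}(\alpha_{v(k)})\,\bfa_n,\qquad
\sum_y b_y\,y=\prod_{k=1}^n\sE^\perp_{k-1}(-\alpha_{v(k)})\,\bfb_n .
\]
\end{definition}

The polynomial $a_y$ is homogeneous of degree $\ell(y)-\ell(v)$, and only finitely many are nonzero in each degree. Removing strips goes down in Bruhat order, so $\bfb_q$ is supported on $S_q$.

\begin{thm}\label{thm:refined}
Summing over $v',u'$ with $\ell(v'u'^{-1})=\ell(v')-\ell(u')$, we have
\[
G_w(x;\alpha,\beta)=\sum_{v',u'}a_{v'}\,b_{u'}\,F_{v'u'^{-1}}(x).
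\]
\end{thm}

When $\alpha=0$, Definition~\ref{def:coeff} reduces to
\begin{equation}\label{eq:alpha0}
a_{v'}=\sum_{\substack{\text{outer, type }v\\ \text{shape }v'}}\ \prod_q\beta_q^{d_q},\qquad\qquad
b_{u'}=\sum_{\substack{\text{inner, type }u\\ \text{shape }u'}}\ \prod_q(-\beta_{w(q)})^{d_q}.
\end{equation}
Setting every $\beta_q=-1$ gives Theorem~\ref{thm:main}. Taking $u=\id$ instead gives a cancellation-free expansion of $G_w(x;0,\beta)$, with one term for each outer tableau of type $w$.

Before proving the theorem, we show that it contains the row-refined formula \cite[Theorem 3.4]{CP}.

\begin{prop}\label{prop:CP}
Let $v=w_\lambda$, $u=w_\mu$ and $\alpha=0$. Then Theorem~\ref{thm:refined} reads
\[
G_{w_{\lambda/\mu}}(x;0,\beta)=\sum_{\rho\subseteq\mu,\ \nu\supseteq\lambda}\ \sum_{T',T''}\ \prod_{r\in T'}(-\beta_{(r)})\prod_{r\in T''}\beta_{(r)}\cdot s_{\nu/\rho}.
\]
Here $T'$ is a semistandard filling of $\mu/\rho$ whose labels in row $i$ are at most $i$. The filling $T''$ of $\nu/\lambda$ decreases strictly along rows and weakly down columns, and its labels in row $i$ are less than $i$.
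\end{prop}

\begin{proof}
Call $y\in S_\ZZ$ \emph{$j$-Grassmannian} if it has no descent other than $j$, and identify it with the partition $(y(j)-j,\ y(j-1)-j+1,\dots)$. By \eqref{eq:pieri} and the classical Pieri rule, adding a vertical or horizontal $j$-strip to such a $y$ amounts to adding a strip of the same kind to its partition.

A column wire $q$ has $p_q=q$, so nothing happens at its step. The wire $q$ of row $r$ has $p_q=j:=k+1-r$. The permutation $\iota_{q,j}(y)$ is $j$-Grassmannian if and only if $y$ is $(j-1)$-Grassmannian. Its partition is then that of $y$ with a new top row of length $q-j$. Staying in $S_{\le q}$ means that this row does not grow.

An outer tableau of type $w_\lambda$ is therefore built as follows. For $r=k,\dots,1$, put row $r$ of $\lambda$ on top of the current diagram, and add a vertical strip below that row. Labelling this strip by $r$ gives a filling $T''$. Each $T''$ arises once: the diagram after step $r$ must consist of rows $r,r+1,\dots$ of the union of $\lambda$ with the boxes labelled at least $r$.

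Thus $v'$ is $k$-Grassmannian, and so is its right factor $u'$. Read an inner tableau of shape $u'$ backwards, so that strips are added. It follows that all its terms are Grassmannian. So for $r=k,\dots,1$ we put row $r$ of $\mu$ on top and remove a horizontal strip. Labelling this strip by $r$ gives each $T'$ once, in the same way.

The weights are given by \eqref{eq:alpha0}. Finally $F_{v'u'^{-1}}=s_{\nu/\rho}$, by Proposition~\ref{prop:skew} with $\alpha=\beta=0$.
\end{proof}

\begin{example}
Take $\alpha=0$ and $w=3142$, which corresponds to the shape $22/1$. The choice $u=1324$ is the one in Proposition~\ref{prop:CP}. It gives the part of degree $4$ as
\[
(\beta_3+\beta_4)\,s_{221/1}-\beta_4\,s_{22}.
\]
For $u=\id$ there are two outer tableaux of total size one. After a shift they give
\[
\beta_3F_{24153}+\beta_4F_{3241}=\beta_3(s_{22}+s_{211})+\beta_4s_{211},
\]
which is the same function. For $w=321$, which is not a skew shape, three outer tableaux give the part of degree $4$ as $\beta_2F_{2431}+\beta_3(F_{2431}+F_{3412})$.
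\end{example}

We now prove Theorem~\ref{thm:refined}. The first step is to remove a wire that crosses all the others.

\begin{lemma}\label{lem:ends}
Let $y\in S_n$.
\begin{enumerate}
\item If $y(1)=n$ and $y'$ is obtained by deleting wire $n$, then
\[\fG_y=\prod_{a<n}\frac{x_1}{1-\alpha_ax_1}\cdot\fG_{y'}(x_2,x_3,\dots).\]
\item If $y(n)=1$ and $y'$ is obtained by deleting wire $1$, then
\[\fG_y=\prod_{i<n}\frac{x_i}{1-\alpha_1x_i}\cdot\fG_{y'}(x_1,x_2,\dots).\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only $D_1$ can contain the letter $1$, so $D_1=(n-1,\dots,1)$. Lowering the letters of $D_2,D_3,\dots$ by one gives an arbitrary flagged factorization of $y'$.

(2) A decreasing word moves a wire at most one step to the right, and only $D_1,\dots,D_{n-1}$ can be nonempty. So each of these words $D_i$ ends with the letter $i$, which moves wire $1$. Deleting these letters and lowering the others by one gives an arbitrary flagged factorization of $y'$.
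\end{proof}

For $y\in S_n$ put
\[
P_y=\prod_{k=1}^nE_{k-1}(-\alpha_{y(k)}),\qquad L_y=P_y\,\fG_y .
\]
Suppose $b=y(i)>y(i+1)=a$. Then $P_y=(1-\alpha_ax_i)\Sigma$ and $P_{ys_i}=(1-\alpha_bx_i)\Sigma$, with $\Sigma$ symmetric in $x_i,x_{i+1}$. So Lemma~\ref{lem:exchange} becomes
\[
L_{ys_i}=(1-\alpha_bx_i)\,\partial_i\big((1+\beta_bx_{i+1})L_y\big).
\]
Only the parameters of the larger wire appear. Hence moving a wire $b$ from position $p$ to position $q\ge p$, past smaller wires, acts on $L$ by the operator
\begin{equation}\label{eq:theta}
\Theta^b_{p,q}=\prod_{i=p}^{q-1}(1-\alpha_bx_i)\circ\partial_{q-1}\cdots\partial_p\circ\prod_{j=p+1}^{q}(1+\beta_bx_j).
\end{equation}
To collect the factors in this way, we used that $x_i$ commutes with $\partial_j$ unless $i\in\{j,j+1\}$.

\begin{prop}\label{prop:a}
For all $m\ge0$ we have $\fG_{1^m\times v}=\sum_ya_y\,\fS_{1^m\times y}$, summed over the $y$ with $1^m\times y\in S_\infty$.
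\end{prop}

\begin{proof}
Wires with zero parameters add no strips. So Definition~\ref{def:coeff} for $1^m\times v$ is a shift of the one for $v$, and we may assume $m=0$. A term outside $S_\infty$ stays outside under all later operations, so we discard such terms throughout. Since $\fG_v=L_v\prod_kH_{k-1}(\alpha_{v(k)})$, it suffices by \eqref{eq:pieri} to show that the Schubert expansion of $L_v$ is $\bfa_n$.

First we claim that only permutations in $S_n$ occur in this expansion. Think of $D_i$ as visiting $j=n-1,\dots,i$ in turn, and using or skipping the letter $j$. If the wires in positions $j,j+1$ stand in the order $ba$ with $b>a$, the two options have the same effect. We merge them into one, of weight $(1+\beta_bx_i)/(1-\alpha_ax_i)$.

Let $c$ be the wire left in position $j+1$ by the visit. After multiplication by $1-\alpha_cx_i$, the weight of the visit is one of
\[
x_i,\qquad 1+\beta_bx_i,\qquad 1-\alpha_cx_i .
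\]
Later words do not touch positions $\le i$, so as $j$ varies, $c$ runs through $v(i+1),\dots,v(n)$ in some order. The product of all these multipliers is therefore $P_v$. Hence $L_v$ has degree at most $n-i$ in $x_i$, and (S1) gives the claim.

Now induct on $n$. Let $v(p)=n$, and let $\bar v$ be obtained by deleting wire $n$. By Lemma~\ref{lem:ends}(1), putting wire $n$ in front of $\bar v$ gives $L=x_1^{n-1}L_{\bar v}(x_2,\dots)$. Applying $\Theta^n_{1,p}$, we get
\[
L_v=E_{p-1}(-\alpha_n)\,E_p(\beta_n)\,\partial_{p-1}\cdots\partial_1\Big(\frac{x_1^{n-1}}{1+\beta_nx_1}L_{\bar v}(x_2,\dots)\Big).
\]
We have $x_1^n=\sum_{j\ge1}(-1)^{j-1}e_j(x_1,\dots,x_n)\,x_1^{n-j}$. So by \eqref{eq:sym}, dropping the denominator does not change $c_y$ for any $y\in S_n$. For $y\in S_{n-1}$, Lemma~\ref{lem:ends}(1) and (S2) give
\[
\partial_{p-1}\cdots\partial_1\big(x_1^{n-1}\fS_y(x_2,\dots)\big)=\fS_{\iota_{n,p}(y)}.
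\]
Now \eqref{eq:pieri} yields the recursion that defines $\bfa_n$.
\end{proof}

Let $\Theta_q=\Theta^{w(q)}_{p_q(u),\,q}$, and define the linear functional $\psi_q(g)=(\Theta_1\cdots\Theta_q\,g)(0)$.

\begin{prop}\label{prop:b}
For every $y\in S_\infty$ we have $\psi_n(P_v\,\fS_y)=b_y$.
\end{prop}

\begin{proof}
By \eqref{eq:pieri}, it suffices to show that $\psi_q=\sum_{y\in S_q}([y]\bfb_q)\,c_y$, where $[y]$ extracts the coefficient of $y$. This is clear for $q=0$. Write $p=p_q(u)$, $\alpha=\alpha_{w(q)}$ and $\beta=\beta_{w(q)}$. Formula \eqref{eq:theta} can be rewritten as
\[
\Theta_q\,g=E_{q-1}(-\alpha)\,E_q(\beta)\,\partial_{q-1}\cdots\partial_p\big(H_{p-1}(\alpha)H_p(-\beta)\,g\big).
\]
The first two factors are symmetric in $x_1,\dots,x_{q-1}$ and have constant term $1$. So for $y\in S_{q-1}$, equation \eqref{eq:sym} gives
\[
c_y(\Theta_q\,g)=c_{\iota_{q,p}(y)}\big(H_{p-1}(\alpha)H_p(-\beta)\,g\big).
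\]
Since $\psi_q=\psi_{q-1}\circ\Theta_q$, the transpose of \eqref{eq:pieri} yields the recursion that defines $\bfb_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Sort $u$ by moving its entry $q$ from position $p_q(u)$ to position $q$, for $q=n,\dots,1$. The same exchanges take $v=wu$ to $w$. Because the product $wu$ is reduced, at stage $q$ they move the wire $w(q)$ past smaller wires.

Fix $m$, put $x'_i=x_{m+i}$, and let the operators $\Theta_q$ act on the variables $x'$. By \eqref{eq:theta},
\[
L_{1^m\times w}=\Theta_1\cdots\Theta_n\,L_{1^m\times v}.
\]
For $y\in S_n$ we have $P_{1^m\times y}=P_y(x')\prod_{a=1}^nE_m(-\alpha_a)$. The last product involves neither $y$ nor $x'$, so it cancels from the two sides. Setting $x'=0$ and using \eqref{eq:stable}, we obtain
\begin{equation}\label{eq:functional}
G_w(x_1,\dots,x_m;\alpha,\beta)=\psi_n\big(P_v(x')\,\fG_{1^m\times v}\big).
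\end{equation}

Fix $N$ and $d$, and ignore all terms of degree greater than $d$ in $\alpha,\beta$. Only finitely many $a_{v'}$ remain. Take $m\ge N$ so large that each corresponding $1^m\times v'$ fixes all integers $\le N$, and set $x_{N+1}=\dots=x_m=0$. Cutting a reduced flagged factorization after $D_m$ gives
\[
\fS_{1^m\times v'}=\sum_{u'}F_{v'u'^{-1}}(x_1,\dots,x_N)\,\fS_{u'}(x'),
\]
summed over $u'\in S_\infty$ with $\ell(v'u'^{-1})=\ell(v')-\ell(u')$. Substitute this and Proposition~\ref{prop:a} into \eqref{eq:functional}, and apply Proposition~\ref{prop:b}. Since $N$ and $d$ are arbitrary, the theorem follows.
\end{proof}

We still owe the proof of the exchange lemma. It follows the Yang--Baxter argument of \cite{FK}, with the $R$-matrix of \cite{Ca}.

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
For wires $a<b$ put
\[
\kappa_{ab}=\frac{\xi-\eta}{(1-\alpha_a\xi)(1+\beta_b\eta)},\qquad
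K_{ab}=\frac{(1+\beta_b\xi)(1-\alpha_a\eta)}{(1-\alpha_a\xi)(1+\beta_b\eta)}.
\]
Let $R_i(\xi,\eta)$ act on the right on formal sums of elements of $S_n$, as follows. If $y$ has the wires $ab$ in positions $i,i+1$, it sends $y$ to $y+\kappa_{ab}\,ys_i$. If $y$ has $ba$ there, it sends $y$ to $K_{ab}\,y$. Operators $R_i$ and $R_j$ commute when $|i-j|\ge2$. We claim that
\begin{align}
R_i(\eta,0)R_i(\xi,\eta)&=R_i(\xi,0),\label{eq:unit}\\
R_{i+1}(\xi,\eta)R_i(\xi,0)R_{i+1}(\eta,0)&=R_i(\eta,0)R_{i+1}(\xi,0)R_i(\xi,\eta).\label{eq:YB}
\end{align}

Write $\xi_a,X_{ab}$ for the two weights of $R(\xi,0)$, and $\eta_a,Y_{ab}$ for those of $R(\eta,0)$. Only three wires are involved; call them $1<2<3$. The diagonal entries in both equations agree because $X_{ab}=K_{ab}Y_{ab}$. The other nonzero entries of \eqref{eq:YB} are:
\[
\begin{array}{c|c|c}
&\text{left side}&\text{right side}\\ \hline
123\to132&\kappa_{23}Y_{23}+\eta_2&\xi_2\\
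123\to213&\xi_1&\eta_1K_{12}+\kappa_{12}\\
123\to231&\xi_1\eta_1&\eta_1\xi_1\\
123\to312&\kappa_{23}\xi_1&\xi_2\kappa_{13}\\
123\to321&\kappa_{23}\xi_1\eta_1&\eta_1\xi_1\kappa_{23}\\
213\to231&\kappa_{13}Y_{13}+X_{12}\eta_1&Y_{12}\xi_1\\
213\to321&\kappa_{13}\xi_2Y_{12}&Y_{12}\xi_1\kappa_{23}\\
132\to312&K_{23}\xi_1&\eta_1K_{13}+X_{23}\kappa_{13}\\
132\to321&K_{23}\xi_1\eta_1&\eta_1\xi_1K_{23}\\
231\to321&K_{13}\xi_2Y_{12}&\eta_2X_{12}K_{23}+X_{13}\kappa_{23}\\
312\to321&\kappa_{12}X_{23}Y_{12}+X_{13}\eta_1&Y_{13}\xi_1K_{23}
\end{array}
\]
After common factors are cancelled, each row is either trivial or an instance of
\[
\xi-\eta+\eta(1+t\xi)=\xi(1+t\eta),
\]
with $t=-\alpha_a$ or $t=\beta_b$. The second row is also the off-diagonal entry of \eqref{eq:unit}. This proves the claim.

Put $T_k(\xi)=R_{n-1}(\xi,0)\cdots R_k(\xi,0)$ and $T_n=1$. Definition~\ref{def:G} says that
\[
\mathbf G:=\sum_{y\in S_n}\fG_y\,y=\id\cdot T_1(x_1)\cdots T_n(x_n).
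\]
We show by descending induction on $k$ that $T_k(\xi)T_{k+1}(\eta)=T_k(\eta)T_{k+1}(\xi)R_k(\xi,\eta)$. For $k=n-1$ this is \eqref{eq:unit}. For smaller $k$, induction and \eqref{eq:YB} give
\begin{align*}
T_k(\xi)T_{k+1}(\eta)&=T_{k+1}(\xi)T_{k+2}(\eta)\,R_k(\xi,0)R_{k+1}(\eta,0)\\
&=T_{k+1}(\eta)T_{k+2}(\xi)\,R_k(\eta,0)R_{k+1}(\xi,0)R_k(\xi,\eta)\\
&=T_k(\eta)T_{k+1}(\xi)R_k(\xi,\eta).
\end{align*}

As $R_i$ commutes with $T_j$ for $j\ge i+2$, we conclude that $\mathbf G=(s_i\mathbf G)R_i(x_i,x_{i+1})$, where $s_i$ exchanges the variables $x_i,x_{i+1}$. The coefficient of $vs_i$ in this identity shows that $\fG_{vs_i}$ is symmetric in $x_i,x_{i+1}$. With $f=(1-\alpha_ax_i)(1+\beta_bx_{i+1})$, the coefficient of $v$ then gives
\[
f\,\fG_v=s_i(f\,\fG_v)+(x_i-x_{i+1})\,\fG_{vs_i}.\qedhere
\]
\end{proof}

\section{A positive formula for two families of parameters}

Definition~\ref{def:coeff} involves both $\alpha$ and $-\alpha$, so Theorem~\ref{thm:positive} does not follow from it. We prove that theorem by inserting the wires in the opposite order and working in the inverted variables $z_i=1/x_i$. Put
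\[
\bd_i=(z_{i+1}-z_i)^{-1}(1-s_i),\qquad\text{so that}\qquad\partial_i=z_iz_{i+1}\bd_i .
\]
The $\bd_i$ are the usual divided differences in the reversed list $z_n,\dots,z_1$. Let $w_0$ be the longest element of $S_n$.

\begin{thm}\label{thm:operator}
Let $w\in S_n$, and let $r_q$ be the position of $q$ after all smaller wires are deleted from $w$. Put $M_{n+1}=1$ and
\[
M_q=\frac{\prod_{r_q<i\le n}(z_i+\beta_q)}{\prod_{1\le i<r_q}(z_i-\alpha_q)}\ \bd_{r_q}\bd_{r_q+1}\cdots\bd_{n-q}\,M_{q+1}\qquad(q=n,\dots,1).
\]
Then $G_w(x_1,\dots,x_n;\alpha,\beta)=\bd_{w_0}M_1$.
\end{thm}

\begin{proof}
For an arrangement $y$ of $l\le n$ wires put
\[
M(y)=\fG_y\prod_{k=1}^l\ \prod_{k<i\le n}(z_i+\beta_{y(k)}).
\]
The operator in Lemma~\ref{lem:exchange} equals $\bd_i\circ(z_i-\alpha_a)(z_{i+1}+\beta_b)$. So if $y(i)>y(i+1)=a$, then
\begin{equation}\label{eq:M}
M(ys_i)=(z_{i+1}+\beta_a)\,\bd_i\big((z_i-\alpha_a)M(y)\big).
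\end{equation}
Suppose the smallest wire $q$ of $y$ has position $r$, and let $y'$ be obtained by deleting it. We claim that
\[
M(y)=\frac{\prod_{i>r}(z_i+\beta_q)}{\prod_{i<r}(z_i-\alpha_q)}\ \bd_r\cdots\bd_{l-1}M(y').
\]
For $r=l$ this is Lemma~\ref{lem:ends}(2), and \eqref{eq:M} takes us from $r+1$ to $r$. Therefore $M_1=M(w)$.

It remains to symmetrize. Let $N_y=\fG_y/\prod_kE_k(\beta_{y(k)})$, and let $\pi_i=\partial_i\circ x_i$ be the Demazure operator. If $y$ has $l$ wires, Lemmas~\ref{lem:ends}(2) and~\ref{lem:exchange} give
\[
\fG_{1\times y}=\partial_1(1+\beta_{y(1)}x_2)\cdots\partial_l(1+\beta_{y(l)}x_{l+1})\,x_1\cdots x_l\,\fG_y ,
\]
where each $\partial_k$ acts on everything to its right. As operators, $\partial_k\,(1+\beta x_{k+1})E_k(\beta)=E_{k+1}(\beta)\,\partial_k$, and $\partial_k$ commutes with $E_j(\beta)$ for $j\ne k$. Hence
\[
N_{1\times y}=\pi_1\cdots\pi_l\,N_y .
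\]

Apply this $n$ times, starting from $w$, and set $x_j=0$ for all $j>n$. This specialization commutes with $\pi_i$ for $i<n$. For $i\ge n$ it takes the same value on $\pi_ig$ as on $g$. The $\pi_i$ are idempotent and satisfy the braid relations, so \eqref{eq:stable} gives
\[
\frac{G_w(x_1,\dots,x_n;\alpha,\beta)}{\prod_{a=1}^nE_n(\beta_a)}=(\pi_1\cdots\pi_{n-1})^nN_w=\pi_{w_0}N_w .
\]
Finally,
\[
\pi_{w_0}g=\sum_{\tau\in S_n}\tau\Big(g\prod_{k<i}\frac{x_k}{x_k-x_i}\Big)=\sum_{\tau\in S_n}\tau\Big(g\prod_{k<i}\frac{z_i}{z_i-z_k}\Big)=\bd_{w_0}\Big(g\prod_{k<i}z_i\Big),
\]
and $N_w\prod_aE_n(\beta_a)\prod_{k<i}z_i=M(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $\mathcal P$ be the set of nonnegative integer combinations of the Laurent polynomials
\[
(z_1\cdots z_n)^{-d}\,\fS_y(z_n,\dots,z_1),
\]
where $d\ge0$ and $y$ has no descent after $n$. By (S1)--(S3), $\mathcal P$ is closed under multiplication and under $\bd_1,\dots,\bd_{n-1}$.

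The coefficients of the powers of $\beta$ in $\prod_{i>r}(z_i+\beta)$ are elementary symmetric polynomials in $z_n,\dots,z_{r+1}$. They lie in $\mathcal P$ by (S3). For the denominators, note that
\[
\bd_i\,\frac1{z_i-\alpha}=\frac1{(z_i-\alpha)(z_{i+1}-\alpha)}.
\]
Hence for $k\ge1$,
\[
\prod_{i\le k}\frac1{z_i-\alpha}=\sum_{f\ge0}\alpha^f\,\bd_{k-1}\cdots\bd_1\,z_1^{-f-1}.
\]
Here $z_1^{-f-1}=(z_1\cdots z_n)^{-f-1}(z_n\cdots z_2)^{f+1}$ lies in $\mathcal P$, again by (S3). It follows that the coefficient in $M_1$ of every monomial in $\alpha,\beta$ lies in $\mathcal P$.

The operator $\bd_{w_0}$ sends $\fS_y(z_n,\dots,z_1)$ to zero or to a Schur polynomial in $z$. A Schur polynomial in $z$ is a Schur polynomial in $x$ times a power of $x_1\cdots x_n$. So by Theorem~\ref{thm:operator}, each coefficient of $G_w(x_1,\dots,x_n;\alpha,\beta)$ is a nonnegative integer combination of the Laurent Schur polynomials $s_\nu(x)$, with $\nu_1\ge\dots\ge\nu_n$ in $\ZZ$. These are linearly independent and the coefficient is a polynomial in $x$, so only partitions $\nu$ occur. Since $n$ may be taken as large as we like, the theorem follows.
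\end{proof}

\begin{remark}\label{rem:open}
Two questions about the case of two families remain. First, the proof above uses Schubert structure constants, and we have not turned it into a tableau rule. Second, we do not know whether the individual coefficients $a_{v'}$ and $(-1)^{\ell(u)-\ell(u')}b_{u'}$ of Theorem~\ref{thm:refined} always lie in $\NN[\alpha,\beta]$. By \eqref{eq:alpha0} they do when $\alpha=0$, which is the setting of \cite{CP}.
\end{remark}

\end{document}
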